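\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Topological Supersymmetry Breaking on the Frame Bundle as an Exact Criterion for the Butterfly Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
So far, the identification of chaos with the spontaneous breakdown of the topological supersymmetry of stochastic differential equations (SDEs) has rested on qualitative arguments. Here it is turned into an identity valid at every positive temperature. An SDE on a closed $D$-dimensional manifold is supplemented with an orthonormal frame carried by its linearization. Under a nondegeneracy condition, it is proved that the ground state eigenvalue of this frame model is $-h$, where $h$ is the growth rate of the mean number of distinguishable trajectories of the original SDE. The supersymmetry of the frame model is therefore broken if and only if the noise-averaged butterfly effect is present. In that case the mean number of periodic solutions is asymptotic to $me^{ht}$ with an integer $m$, and the dynamical partition function of the frame model is asymptotic to $D!$ times this number. It is also shown that the frame is indispensable. Without it, supersymmetry breaking still implies the butterfly effect, but its rate is strictly less than $h$ and the converse is false.
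\end{abstract}
\maketitle

\section{Introduction}

Chaos is usually recognized by two exponential laws. One is the growth of the number of trajectories that can be told apart within a given time, which quantifies the butterfly effect (BE). The other is the growth of the number of periodic solutions. For uniformly hyperbolic maps the two rates agree \cite{Bowen}. For all $C^\infty$ maps the first one is the growth rate of volumes \cite{Yomdin,Newhouse,Kozlovski}, and pathwise results of this kind exist for random maps \cite{KiferYomdin}.

The supersymmetric theory of stochastics (STS) offers a spectral explanation of both laws. In Ref.~\cite{Source} it was argued that the BE follows from the spontaneous breakdown of the topological supersymmetry (TS) of an SDE, and that the dynamical partition function (DPF) counts periodic solutions. Recent accounts \cite{Ubiquitous,OD} present the equivalence of TS breaking and chaos in the same terms. The obstacle to a proof is that differential forms carry signs, so that stretched volumes of opposite orientation cancel in the noise average. This is known in the fermionic approach to Lyapunov exponents \cite{Gozzi,TNK}, where doubling the fermions gives access to even moments of the stretching. It is also known in dynamo theory, a close relative of the STS \cite{OE}. There, topological entropy is an upper bound on the growth rate at vanishing diffusivity \cite{KY}, while growth itself has been proved for specially constructed flows (see, \emph{e.g.}, Ref.~\cite{CSV}).

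In this paper, the cancellations are removed by applying the STS to the joint motion of a point and a frame. The TS breaking rate then becomes exactly the noise-averaged topological entropy, and the DPF counts periodic solutions with an explicit constant. No hyperbolicity, volume preservation or weakness of the noise is assumed.

Several ingredients are classical. Moving frames are the standard tool for Lyapunov spectra \cite{Benettin,Bax86}, moment Lyapunov exponents are principal eigenvalues \cite{AOP,BS}, and transfer operators have been lifted to tangent directions in Refs.~\cite{CV,Fried}. A Kac--Rice count was related to a moment Lyapunov exponent in Ref.~\cite{FLRT}, for the equilibria of a directed polymer. Periodic solutions of SDEs on tori, including their nondegeneracy and the growth of their number, are studied in Sec.~4.6 of Ref.~\cite{Coupled}, and no priority is claimed for these two points. The contribution here is the determination of the ground states of the full supersymmetric operator and their exact relation to both exponential laws.

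The frame model is defined and the result is stated in Sec.~\ref{Frames}. Its evolution operator is reduced to scalar operators in Sec.~\ref{Triangular}, and its ground states are found in Sec.~\ref{Spectrum}. Periodic solutions are counted in Sec.~\ref{Periodic}. Sec.~\ref{Butterfly} treats the BE and the response. Sec.~\ref{Examples} contains examples, and Sec.~\ref{Conclusion} is a summary.

\section{Stochastic Dynamics of Frames}
\label{Frames}

Consider the Stratonovich SDE
\begin{equation}
\dot x=F(x)+(2\Theta)^{1/2}e_a(x)\xi^a(t),\qquad \Theta>0, \label{SDE}
\end{equation}
on a closed, connected, oriented Riemannian manifold $X$ of dimension $D\ge2$. The finitely many vector fields are $C^\infty$, the $\xi^a$ are independent standard white noises, and $a$ is summed over. Solutions driven by a common noise form a flow of diffeomorphisms $\varphi_t$ with independent stationary increments. The $C^r$ norms of $\varphi_t^{\pm1}$, maximized over a bounded time interval, have finite moments of all orders \cite{Kunita,Bax84}. Below, $\E$ is the noise average, and $C,c$ are positive constants that may change from line to line but do not depend on $t$.

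The evolution operator of the STS acts on differential forms \cite{Source}:
\begin{equation}
\E(\varphi_t^{-1})^*=e^{-t\hat H},\qquad
\hat H=\hat{\mathcal L}_F-\Theta\hat{\mathcal L}_{e_a}\hat{\mathcal L}_{e_a},
\end{equation}
where $\hat{\mathcal L}$ is the Lie derivative. The TS breaking rate and the DPF are
\begin{equation}
\Delta=-\min \mathrm{Re}\,\mathrm{spec}\,\hat H\ge0,\qquad Z_t=\Tr e^{-t\hat H},
\end{equation}
and TS is broken when $\Delta>0$. The operator $\mathcal P_t=\E\varphi_t^*$ is the transpose of $e^{-t\hat H}$ under the pairing $\int\alpha\wedge\beta$. It has the same spectrum and trace, and will be used instead.

Let $\Per_t$ be the number of solutions with $x(t)=x(0)$. Let $N_t(\delta)$ be the largest number of trajectories, driven by the same noise, any two of which are more than $\delta$ apart at some moment in $[0,t]$. Define
\begin{equation}
h_-=\lim_{\delta\to0}\liminf_{t\to\infty}\frac1t\log\E N_t(\delta),\qquad
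h_+=\lim_{\delta\to0}\limsup_{t\to\infty}\frac1t\log\E N_t(\delta).
\end{equation}
This is the noise-averaged, or annealed, topological entropy. In this paper, the BE means $h_->0$.

Now let $Y$ be the closed connected manifold of pairs $u=(x,f)$, where $f=(f_1,\dots,f_D)$ is a positively oriented orthonormal frame at $x$. Its measure is $du=dx\,df$, with $df$ the invariant probability measure on frames. For $A=D\varphi_t(x)$, the Gram--Schmidt procedure gives
\begin{equation}
Af=f'R,\qquad \Phi_t(x,f)=(\varphi_t(x),f'), \label{QR}
\end{equation}
where $R$ is upper triangular with positive diagonal $r_1,\dots,r_D$. The matrices $R$ multiply under composition of maps. Applied to the flow of a vector field $v$, the same rule defines its lift $v^Y$. Thus $\Phi_t$ is the flow of Eq.~(\ref{SDE}) with $F^Y,e_a^Y$ in place of $F,e_a$. This SDE will be called the \emph{frame model}, and its STS quantities will be denoted by $\hat H^Y$, $\Delta^Y$ and $Z_t^Y$. It has no new parameters or noise sources, and the frame does not act back on $x$.

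The following nondegeneracy condition, (N), is assumed.
\begin{itemize}
\item[(N1)] The $e_a^Y$ and their iterated brackets with one another and with $F^Y$ span $TY$ everywhere.
\item[(N2)] For some $t_0>0$, the law of $\Phi_{t_0}(u)$ has full support for every $u$.
\end{itemize}
Both hold if the $e_a^Y$ span $TY$, which can always be arranged by adding finitely many arbitrarily weak noise channels. Additive noise is treated in Sec.~\ref{Examples}.

Finally, introduce the growth rates of mean $k$-volumes, whose existence is shown below:
\begin{equation}
\Lambda_k=\lim_{t\to\infty}\frac1t\log\E\int_X\|(D\varphi_t)^{\wedge k}\|\,dx,\qquad h=\max_{0\le k\le D}\Lambda_k .
\end{equation}
Clearly $\Lambda_0=\Lambda_D=0$. Let $m$ be the number of degrees $k$ with $\Lambda_k=h$.

\medskip\noindent\textbf{Theorem.} \emph{Assume (N). Then:}
\begin{itemize}
\item[(a)] $\Delta^Y=h_-=h_+=h$.
\item[(b)] \emph{If $h>0$, then $-h$ is the only eigenvalue of $\hat H^Y$ with the lowest real part, its algebraic multiplicity is $m\,D!$, and}
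\begin{equation}
Z_t^Y=m\,D!\,e^{ht}\bigl(1+O(e^{-ct})\bigr),\qquad
\E\,\Per_t=m\,e^{ht}\bigl(1+O(e^{-ct})\bigr). \label{Main}
\end{equation}
\emph{If $h=0$, both quantities are bounded for $t\ge1$.}
\item[(c)] $\Delta\le h$. \emph{If $h>0$, then $\Delta<h$ and $Z_t=O(e^{(h-c)t})$.}
\end{itemize}
\emph{Moreover, $\Delta\le h_-$ holds without (N) whenever the $e_a$ span $TX$.}

\section{Triangular Form of Pullbacks}
\label{Triangular}

For $s\in\mathbb R^D$, put $w_s=\prod_i r_i^{s_i}$ and define a semigroup on functions on $Y$ by
\begin{equation}
K_t^sg(u)=\E\bigl[w_s\,g(\Phi_tu)\bigr].
\end{equation}
Its generator has the form $F^Y+q_0+\Theta(e_a^Y+q_a)(e_a^Y+q_a)$ with smooth functions $q$. By (N1) and H\"ormander's theorem \cite{Hormander}, it has a smooth kernel for $t>0$. By (N2), $K^s_{t_0}$ maps nonzero nonnegative continuous functions to strictly positive ones. The Krein--Rutman theorem \cite{KR} says that such a compact operator has a simple, strictly dominant positive eigenvalue with positive right and left eigenvectors. Writing $K_t^s=K^s_{1/2}K^s_{t-1}K^s_{1/2}$, one obtains, for $t\ge1$,
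\begin{equation}
K_t^s(u,u')=e^{\Lambda(s)t}\bigl[\psi_s(u)\psi_s^*(u')+O(e^{-ct})\bigr] \label{PF}
\end{equation}
uniformly, together with derivatives. Here $\Lambda(s)$ is real, $\psi_s>0$, the measure $\psi_s^*du$ is positive with full support, and $\int\psi_s^*=\int\psi_s\psi_s^*=1$.

Let $\sigma_1\ge\dots\ge\sigma_D$ be the singular values of $A$, and write $\sigma^s=\prod_i\sigma_i^{s_i}$ and $f_{[k]}=f_1\wedge\dots\wedge f_k$. The product $r_1\cdots r_k=|A^{\wedge k}f_{[k]}|$ is at most $\sigma_1\cdots\sigma_k$, with equality for $k=D$. It is at least half of this value when $f$ lies within a fixed distance of a frame of right singular vectors. Hence $c\sigma^s\le\int w_s\,df\le\sigma^s$ for $s_1\ge\dots\ge s_D$. For such $s$ and $t\ge1$, Eq.~(\ref{PF}) gives
\begin{equation}
\E\bigl[\sigma^s;\ \varphi_t(x)\in dy\bigr]\le Ce^{\Lambda(s)t}dy,\qquad
\E\,\sigma^s\ge c\,e^{\Lambda(s)t}, \label{Density}
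\end{equation}
uniformly in $x$. In particular, $\Lambda_k=\Lambda(\omega_k)$, where $\omega_k=(1,\dots,1,0,\dots,0)$ has $k$ ones.

These scalar operators determine the whole spectrum of the frame model. To see this, introduce a global basis of $TY$. For $i<j$, let $v_{ji}$ be the velocity of the Gram--Schmidt frame of $fe^{\tau E_{ji}}$ at $\tau=0$, where $E_{ji}$ is a matrix unit. Let $v_i$ be the horizontal lift of $f_i$. By Eq.~(\ref{QR}),
\begin{equation}
Afe^{\tau E_{ji}}=f'e^{\tau RE_{ji}R^{-1}}R .
\end{equation}
Gram--Schmidt ignores the last factor, and to first order it sees only the strictly lower triangular part of $RE_{ji}R^{-1}$. The entry $(j',i')$ of this matrix vanishes unless $j'\le j$ and $i'\ge i$. Therefore $D\Phi_t v_{ji}$ equals $(r_j/r_i)v_{ji}$ plus vectors $v_{j'i'}$ with $j'-i'<j-i$. Similarly, $D\Phi_t v_i$ equals $r_iv_i$ plus vectors $v_{i'}$ with $i'<i$ and vertical vectors.

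List the $v_{ji}$ by increasing $j-i$, followed by $v_1,\dots,v_D$. In this basis $D\Phi_t$ is triangular with a \emph{positive} diagonal. Label $v_i$ by the unit vector $\mathbf n_i\in\mathbb R^D$ and $v_{ji}$ by $\mathbf n_j-\mathbf n_i$. For a subset $S$ of the basis, let $s(S)$ be the sum of its labels, and let $\alpha_S$ be the value of a form $\alpha$ on these vectors. Exterior powers of a triangular matrix are triangular, so
\begin{equation}
(\E\Phi_t^*\alpha)_S=K_t^{s(S)}\alpha_S+(\text{terms involving }\alpha_{S'}\text{ with }S'\text{ preceding }S). \label{Tri}
\end{equation}
H\"ormander's theorem, applied to the entries of this triangular system one after another, shows that the full kernel is smooth. The spectrum is the union of the spectra of the diagonal blocks, counted with algebraic multiplicities. Consequently,
\begin{equation}
\Delta^Y=\max_S\Lambda(s(S)),\qquad Z_t^Y=\sum_S\int_YK_t^{s(S)}(u,u)\,du. \label{Blocks}
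\end{equation}

\section{Fokker-Planck Spectrum of the Frame Model}
\label{Spectrum}

Two properties of $\Lambda(s)$ are needed to evaluate Eq.~(\ref{Blocks}). The first is a symmetry. With $\rho_i=(D+1-2i)/2$,
\begin{equation}
\Lambda(s)=\Lambda(s')\quad\text{whenever $s'+\rho$ is a permutation of $s+\rho$.} \label{Weyl}
\end{equation}
It follows from Harish-Chandra's symmetry of the spherical function $\int w_s\,df$ \cite{Helgason}, which can be checked directly. Rotate $f_i,f_{i+1}$ in their plane through an angle $\theta$. Only $r_i$ and $r_{i+1}$ change. One has $r_i=|Gv_\theta|$ and $r_ir_{i+1}=\det G$, where $G$ is the corresponding $2\times2$ block of $R$ and $v_\theta=(\cos\theta,\sin\theta)$. Changing the variable to the direction of $Gv_\theta$, and using that $G^{-1}$ and $G/\det G$ have the same singular values, one finds
\begin{equation}
\int|Gv_\theta|^pd\theta=(\det G)^{p+1}\int|Gv_\theta|^{-p-2}d\theta .
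\end{equation}
With $p=s_i-s_{i+1}$, this shows that $\int w_s\,df$ is unchanged under $(s_i,s_{i+1})\to(s_{i+1}-1,s_i+1)$. This substitution is an adjacent transposition of $s+\rho$. Since $\Lambda(s)$ is the growth rate of $\E\int w_s\,du$, Eq.~(\ref{Weyl}) follows.

The second property is that \emph{$\Lambda$ is convex, and for $h>0$ it is strictly convex on every line not parallel to $\omega_D$.} Let $s''=\theta s+(1-\theta)s'$ with $0<\theta<1$, and let $g=\psi_s^\theta\psi_{s'}^{1-\theta}$. H\"older's inequality gives
\begin{equation}
K_t^{s''}g\le e^{[\theta\Lambda(s)+(1-\theta)\Lambda(s')]t}g. \label{Holder}
\end{equation}
Integration against $\psi^*_{s''}$ proves convexity.

Suppose that the convexity inequality is an equality. Then Eq.~(\ref{Holder}) is an equality at every point, since $\psi^*_{s''}$ has full support. The random variable $e^{-\Lambda(s)t}w_s\psi_s(\Phi_tu)/\psi_s(u)$ and its counterpart for $s'$ are then proportional, and both have mean one, so they coincide. By continuity in $u$, almost surely
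\begin{equation}
\bigl|\log w_{s-s'}-[\Lambda(s)-\Lambda(s')]t\bigr|\le C\quad\text{for all }u .
\end{equation}
Take for $f$ the right singular vectors of $A$ in any order, changing a sign if needed. The $r_i$ are then the singular values in that order. If $s-s'$ has two unequal components, put $\sigma_1$ and $\sigma_D$ in those two places and then exchange them. This gives $\sigma_1/\sigma_D\le C$, and hence $\sigma^{\omega_k}\le C(\det A)^{k/D}$. Since $\int_X\det A\,dx=\mathrm{vol}\,X$, it follows that $h=0$. This proves the strict convexity.

One consequence will be used repeatedly:
\begin{equation}
\Lambda\bigl(\tfrac12(\omega_k+\omega_l)\bigr)<h\qquad\text{if }k\ne l\text{ and }h>0. \label{Gap}
\end{equation}
For the exceptional pair $\{k,l\}=\{0,D\}$, ordinary convexity bounds the left side by zero.

The ground states can now be found. Let $I$ be the set of indices $i$ with $v_i\in S$, and let $k=|I|$. Since $\rho=\frac12\sum_{i<j}(\mathbf n_i-\mathbf n_j)$,
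\begin{equation}
s(S)+\rho=\sum_{i\in I}\mathbf n_i+\frac12\sum_{i<j}\pm(\mathbf n_i-\mathbf n_j),
\end{equation}
with the minus sign exactly when $v_{ji}\in S$.\footnote{The second sum runs over the weights of the representation with highest weight $\rho$, as in Kostant's work \cite{Kostant}.} The sum of any $l$ components of this vector is at most
\begin{equation}
\min(l,k)+\tfrac12\,l(D-l), \label{Major}
\end{equation}
with equality for $l=D$. Expression (\ref{Major}) is the sum of the $l$ largest components of $\omega_k+\rho$. By the majorization theorem \cite{Rado}, $s(S)+\rho$ lies in the convex hull of the $D!$ distinct permutations of $\omega_k+\rho$. Each of these vertices comes from exactly one $S$. Indeed, equality in (\ref{Major}) for its $l$ largest components, for every $l$, fixes $I$ and all the signs, and this choice does produce the vertex.

By Eq.~(\ref{Weyl}), $\Lambda(s(S))=\Lambda_k$ at the vertices, and by convexity $\Lambda(s(S))\le\Lambda_k$ for all other $S$ with $|I|=k$. Thus
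\begin{equation}
\Delta^Y=h .
\end{equation}
The hull contains no segment parallel to $\omega_D$, so for $h>0$ the inequality is strict away from the vertices. Exactly $m\,D!$ blocks then have the principal eigenvalue $h$. Eqs.~(\ref{PF}) and (\ref{Blocks}) now give all the statements about $\hat H^Y$ and $Z^Y_t$ in part (b). In particular, complex ground states, which are allowed in the general STS, do not occur in the broken phase of the frame model.

Let us compare this with the original model. A $k$-form $\alpha$ on $X$ defines the function $\tilde\alpha(x,f)=\alpha_x(f_{[k]})$, and Eq.~(\ref{QR}) gives $\widetilde{\mathcal P_t\alpha}=K_t^{\omega_k}\tilde\alpha$. The involution $(f_1,f_D)\to(-f_1,-f_D)$ commutes with $K_t^{\omega_k}$, so by uniqueness $\psi^*_{\omega_k}$ is even under it. For $0<k<D$, however, $f_{[k]}$ is odd. The leading term of Eq.~(\ref{PF}) therefore vanishes upon integration over the frame, and
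\begin{equation}
\text{kernel of $\mathcal P_t$ on $k$-forms}=O(e^{(\Lambda_k-c)t}),\qquad 0<k<D. \label{Cancel}
\end{equation}
For $k=0$ and $k=D$ the kernel is $O(1)$. This proves part (c).

Eq.~(\ref{Cancel}) also has a topological consequence, in the spirit of the vanishing theorems of Ref.~\cite{ER}. The integral of $\mathcal P_t\alpha$ over a cycle is constant in time when $\alpha$ is closed, because $\varphi_t$ is homotopic to the identity. Hence
\begin{equation}
h>0\quad\text{if $X$ has a nonzero Betti number in some degree }0<k<D. \label{Betti}
\end{equation}

\section{Dynamical Partition Function and Periodic Solutions}
\label{Periodic}

To prove the second formula in Eq.~(\ref{Main}), let $j_\epsilon(x,\cdot)$ be the uniform probability density on the $\epsilon$-ball around $x$. For $\varphi_t(x)$ close to $x$, let $B=\Pi\,D\varphi_t(x)$, where $\Pi$ is the parallel transport back to $x$. The starting point is the Kac--Rice formula (cf.\ Ref.~\cite{AW}),
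\begin{equation}
\E\,\Per_t=\lim_{\epsilon\to0}\E\int_Xj_\epsilon(x,\varphi_tx)\,|\det(1-B)|\,dx,\qquad t\ge1. \label{Rice}
\end{equation}
Since the field $\varphi_t$ is not Gaussian, a justification is included.

Near a degenerate fixed point, the set $\{\mathrm{dist}(x,\varphi_tx)<\epsilon\}$ contains a box with one side of order $\epsilon^{1/2}$ and the others of order $\epsilon$, so that $\int j_\epsilon\,dx\to\infty$. The mean of this integral is bounded by Eq.~(\ref{Density}). By Fatou's lemma, all fixed points are almost surely nondegenerate.

Next, take continuous cutoffs $\chi_M(B)\in[0,1]$, increasing with $M$. Let $\chi_M=1$ when $\|B\|\le M$ and $|\det(1-B)|\ge1/M$, and let $\chi_M=0$ when $\|B\|\ge2M$ or $|\det(1-B)|\le1/(2M)$. One has
\[
(1-\chi_M)|\det(1-B)|\le(1+\|B\|)^{D+1}/M .
\]
By Eq.~(\ref{Density}), inserting $\chi_M$ in Eq.~(\ref{Rice}) changes the mean by $O(1/M)$ at fixed $t$, uniformly in $\epsilon$. With $\chi_M$ inserted, the integral converges pathwise to the sum of $\chi_M$ over the fixed points.

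This convergence is dominated. Put $L=1+\|\varphi_t\|_{C^2}$ and cover $X$ by $C_ML^{2D}$ balls of radius $c_ML^{-2}$, with $c_M$ small. If $\epsilon$ exceeds this radius, then $j_\epsilon\le C_ML^{2D}$. Otherwise, on each ball where the integrand is not identically zero, the map $x\mapsto\varphi_t(x)-x$ in a chart is injective with Jacobian bounded below. Such a ball contributes at most $C_M$. In both cases the integral is at most $C_ML^{2D}$, which has a finite mean. Letting $\epsilon\to0$ and then $M\to\infty$ proves Eq.~(\ref{Rice}).

Now write $\det(1-B)=\sum_k(-1)^kb_k$, where $b_k=\mathrm{tr}\,B^{\wedge k}$ and $|b_k|\le C\sigma^{\omega_k}$. Eq.~(\ref{Density}) gives $\E\,\Per_t\le Ce^{ht}$, which settles the case $h=0$.

Let $h>0$. Separating the largest $|b_k|$ from the rest gives
\begin{equation}
\Bigl|\,|\det(1-B)|-\sum_k|b_k|\,\Bigr|\le2\sum_{k<l}\min(|b_k|,|b_l|)\le C\sum_{k<l}\sigma^{(\omega_k+\omega_l)/2}.
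\end{equation}
By Eqs.~(\ref{Density}) and (\ref{Gap}), the right side contributes $O(e^{(h-c)t})$ to Eq.~(\ref{Rice}). So does each $|b_k|$ with $\Lambda_k<h$. It remains to show that each degree with $\Lambda_k=h$ contributes $e^{ht}$, up to the same error. Fix such a $k$, necessarily $0<k<D$, and drop the index $\omega_k$ from $K$, $\psi$ and $\psi^*$.

Split the time interval into two independent halves, $t=2\tau$. For the first half, put $y=\varphi_\tau(x)$ and $A=D\varphi_\tau(x)$. Choose positively oriented singular frames, $Af_i=\sigma_ig_i$, and put $a=\sigma_1\cdots\sigma_k$ and $a'=\sigma_1\cdots\sigma_{k-1}\sigma_{k+1}$. For any $k$-vector $\zeta$,
\begin{equation}
A^{\wedge k}\zeta=a\,(f_{[k]}\cdot\zeta)\,g_{[k]}+O(a'|\zeta|). \label{RankOne}
\end{equation}
Since $a'\le\sigma^{(\omega_{k-1}+\omega_{k+1})/2}$, Eqs.~(\ref{Density}) and (\ref{Gap}) give
\begin{equation}
\E a\le Ce^{h\tau},\qquad \E a'\le Ce^{(h-c)\tau}. \label{Moments}
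\end{equation}
If $A'$ is the derivative at $y$ of the map for the second half, then
\begin{equation}
|b_k|=a\,\bigl|f_{[k]}\cdot(\Pi A')^{\wedge k}g_{[k]}\bigr|+O(a'\|A'^{\wedge k}\|).
\end{equation}
Average $j_\epsilon|b_k|$ over the second half. By Eq.~(\ref{Density}), the error term gives $O(a'e^{h\tau})$. The main term is bounded by $Cae^{h\tau}$ and converges, as $\epsilon\to0$, to
\begin{eqnarray}
&&a\int K_\tau\bigl((y,g),(x,f')\bigr)\,|f_{[k]}\cdot f'_{[k]}|\,df'\nonumber\\
&&\qquad=e^{h\tau}\int a\,\psi(y,g)\,|f_{[k]}\cdot f'_{[k]}|\,\psi^*(x,f')\,df'+O(ae^{(h-c)\tau}). \label{Half}
\end{eqnarray}

For decomposable $k$-vectors $\zeta$ at $y$, define
\begin{equation}
\Psi_y(\zeta)=\lim_{T\to\infty}e^{-hT}\,\E|D\varphi_T(y)^{\wedge k}\zeta| .
\end{equation}
By Eq.~(\ref{PF}), the limit exists and $\Psi_y(g_{[k]})=\psi(y,g)$. This function is even and homogeneous of degree one. By the triangle inequality and Eq.~(\ref{Density}), it is Lipschitz uniformly in $y$. Eq.~(\ref{RankOne}) therefore yields
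\begin{equation}
a\,\psi(y,g)\,|f_{[k]}\cdot f'_{[k]}|=\Psi_y(A^{\wedge k}f'_{[k]})+O(a').
\end{equation}
The average of the first term on the right over the first half is $K_\tau\psi(x,f')=e^{h\tau}\psi(x,f')$. Substitute this in Eq.~(\ref{Half}), integrate over $x$, and bound the errors by Eq.~(\ref{Moments}). The contribution of degree $k$ is
\begin{equation}
e^{2h\tau}\int_Y\psi\psi^*du+O(e^{(2h-c)\tau})=e^{ht}+O(e^{(h-c/2)t}).
\end{equation}
This completes the proof of part (b).

In the broken phase of the frame model, one thus has
\begin{equation}
\frac{Z_t^Y}{\E\,\Per_t}\to D!,\qquad \frac{Z_t}{\E\,\Per_t}\to0 ,
\end{equation}
both exponentially fast. The counting interpretation of the DPF is correct for the frame model, while under (N) the original DPF misses all but an exponentially small fraction of the periodic solutions.

\section{Entropy, Response, and the Butterfly Effect}
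\label{Butterfly}

It remains to prove that $h_+\le h\le h_-$. The first inequality is an averaged version of Ruelle's cell counting \cite{Ruelle}.

Fix $\delta$ and $T\ge1$. Partition $X$ into cells $U$ of diameter at most $2\eta$, each containing a ball of radius $\eta/2$. The Voronoi cells of a maximal $\eta$-separated set will do. For a time block of length $T$, put $L=1+\sup_{t\le T}\|\varphi_t\|_{C^2}$. Cut each cell into at most $C(1+\eta L/\delta)^D$ pieces whose images have diameter at most $\delta$ throughout the block. Let $\nu(U,U')$ be the number of pieces of $U$ if $\varphi_T(U)$ meets $U'$, and zero otherwise.

Two distinguishable trajectories cannot visit the same sequence of pieces. Summing over sequences of cells and using the independence of the blocks gives
\begin{equation}
\E N_{nT}(\delta)\le(\text{number of cells})\Bigl(\max_U\E\sum_{U'}\nu(U,U')\Bigr)^n .
\end{equation}
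If $\eta L^2\le\min(\delta,c)$, the number of pieces is bounded. Moreover, in a chart, $\varphi_T(U)$ lies within $C\eta$ of an ellipsoid with semiaxes $C\eta\sigma_i$, where the $\sigma_i$ are taken at the center of $U$. It therefore meets at most $C\prod_i\max(1,\sigma_i)\le C\sum_k\sigma^{\omega_k}$ cells. In all cases $\sum_{U'}\nu\le C_\delta L^{2D}$, so the opposite event has a vanishing contribution as $\eta\to0$. By Eq.~(\ref{Density}), the bracket is at most $Ce^{hT}$ for small $\eta$, with $C$ independent of $T$ and $\delta$. Letting $T\to\infty$ gives $h_+\le h$.

The second inequality uses the Yomdin--Gromov lemma \cite{Yomdin,Gromov}, in the following form. \emph{Let $g:[0,1]^k\to\mathbb R^p$ be $C^r$. The preimage of any unit ball is covered by the images of at most $C(k,p,r)(1+\|D^rg\|_\infty)^{k/r}$ maps $\theta:[0,1]^k\to[0,1]^k$ such that the derivatives of $\theta$ and $g\circ\theta$ of orders $1,\dots,r$ are bounded by one.} Condition (N) plays no role in the argument that follows.

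Fix $k\ge1$ and put $V_t=\int_X\|(D\varphi_t)^{\wedge k}\|dx$. Embed $X$ isometrically in $\mathbb R^p$. Call a map $\gamma:[0,1]^k\to X$ small if its derivatives of orders $1,\dots,r$ are bounded by $\delta\le1$. For a block of integer length $T$, put $\ell=\max(1,\sup\|D\varphi_T\|)$ and $L=\|\varphi_T\|_{C^r}$.

For small $\gamma$, the map $g=\delta^{-1}\varphi_T\circ\gamma$ satisfies $\|D^rg\|\le C_r(\ell+\delta L)$. This is because every term of the chain rule with a higher derivative of $\varphi_T$ contains at least two derivatives of $\gamma$. By the lemma, the part of $\gamma$ that lands in a given $\delta$-ball is covered by at most
\begin{equation}
J=C_r(\ell+\delta L)^{k/r}
\end{equation}
reparametrizations whose images under $\varphi_T$ are again small. The constant $C_r$ is independent of $T$ and $\delta$.

Iterate this over $n$ blocks. The part of $\gamma$ that stays within $\delta$ of a given trajectory has, at time $nT$, a $k$-volume of at most $CJ_1\cdots J_n$, where the $J_i$ are independent copies of $J$. Every trajectory stays within $\delta$ of one member of a maximal distinguishable family. Cover $X$ by finitely many coordinate cubes whose coordinate $k$-slices are small, and integrate over the slices. This gives
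\begin{equation}
V_{nT}\le C\,N_{nT}(\delta)\,J_1\cdots J_n, \label{Path}
\end{equation}
with $C$ independent of $n$.

The factors $J_i$ are correlated with $N_{nT}$, so they must be controlled in the tail. By submultiplicativity and independence, there is $b\ge1$, depending only on the SDE, such that $\E\ell^{2D}\le e^{bT}$ and $\E V_{nT}^2\le Ce^{bnT}$. Given $\epsilon>0$, choose in turn $q$ with $q\epsilon>b+2$, an integer $r\ge qkb$, an integer $T$ with $2C_r^q\le e^T$, and $\delta$ with $\delta\,\E L\le1$. Jensen's inequality gives
\[
\E J^q\le C_r^q(e^{bT}+1)^{1/b}\le e^{2T}.
\]
The event $J_1\cdots J_n>e^{\epsilon nT}$ thus has probability at most $e^{(2-q\epsilon)nT}$. Using the Cauchy--Schwarz inequality on this event and Eq.~(\ref{Path}) on its complement, one arrives at
\begin{equation}
\E V_{nT}\le Ce^{\epsilon nT}\,\E N_{nT}(\delta)+C. \label{Lower}
\end{equation}
Since $N_t$ increases with $t$, it follows that $\Lambda_k\le h_-+\epsilon$. Part (a) is proved.

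The last sentence of the theorem also follows. For elliptic noise, there is a smooth eigenform with $\mathcal P_t\alpha=e^{zt}\alpha$ and $\mathrm{Re}\,z=\Delta$. In its degree, $e^{\Delta t}\|\alpha\|_{L^1}\le\|\alpha\|_\infty\E V_t$, and Eq.~(\ref{Lower}) gives $\Delta\le h_-$. Degree zero is trivial, since $V_t$ is then constant.

Two other signatures of the BE are tied to $h$ under (N). First, by Jensen's inequality, the sum of the $k$ largest Lyapunov exponents is at most $\Lambda_k$. A positive Lyapunov exponent therefore always breaks the TS of the frame model.

Second, Ref.~\cite{Source} expressed the BE through the response to perturbations of the drift. For $h>0$, consider the one-point correlator and the equal-time two-point correlator for a perturbation along $v$:
\begin{equation}
\mathcal R_v=\lim_{t\to\infty}\frac{\Tr\hat{\mathcal L}_{v^Y}e^{-t\hat H^Y}}{Z_t^Y},\qquad
\mathcal R_{vv}=\lim_{t\to\infty}\frac{\Tr\hat{\mathcal L}_{v^Y}^2e^{-t\hat H^Y}}{Z_t^Y}.
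\end{equation}
Lie derivatives along lifted fields are triangular in the basis of Sec.~\ref{Triangular}. Only the diagonal blocks enter these traces, and the limits exist by Eq.~(\ref{PF}). Since $\Tr\hat H^Ye^{-t\hat H^Y}/Z_t^Y\to-h$, one obtains the sum rule
\begin{equation}
\Theta\sum_a\mathcal R_{e_ae_a}-\mathcal R_F=h .
\end{equation}
The response in the broken phase is thus nonzero, and this combination of correlators is the entropy.

\section{Examples}
\label{Examples}

Consider first additive noise, $e_a=\partial_a$, on the torus $\mathbb R^D/(2\pi\mathbb Z)^D$. Suppose that $F$ is real analytic and that the linear span $W$ of the matrices $DF(x)$ generates a Lie algebra containing $\mathfrak{sl}(D)$. Then (N) holds.

Indeed, brackets of $F^Y$ with the $\partial_a$ give, modulo the $\partial_a$, the actions on frames of the matrices $\partial^\beta DF(x)$ with $|\beta|\ge1$. By analyticity, and because $DF$ has zero mean, these matrices span $W$ at every $x$. The group $SL(D)$ is transitive on frames, so (N1) follows. For (N2), the support theorem \cite{SV} allows one to prescribe the path $x(t)$ at will. Fast switching between points approximates any control in the convex hull of the $DF(x)$. This hull contains a neighborhood of zero in $W$, again because $DF$ has zero mean. By Chow's theorem and compactness, such controls join any two frames in a common time $t_0$.

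An example is the ABC flow,
\[
F=(A\sin z+C\cos y,\ B\sin x+A\cos z,\ C\sin y+B\cos x),\qquad ABC\ne0,
\]
for which $W$ consists of all off-diagonal matrices.

For all these models, Eq.~(\ref{Betti}) gives $h>0$ at every temperature. The original TS, however, is unbroken at high temperature. Any nonzero eigenvalue of $\hat H$ has an exact eigenform, because $\hat H$ is $\hat d$-exact. Exact forms on the torus have coefficients of zero mean, so the Poincar\'e inequality gives
\begin{equation}
\mathrm{Re}\,(\alpha,\hat H\alpha)\ge\bigl(\Theta-C_D\|DF\|_\infty\bigr)\|\alpha\|^2 .
\end{equation}
For $\Theta>C_D\|DF\|_\infty$, one has $\Delta=0$ and $Z_t$ is bounded, whereas $\E\,\Per_t$ grows exponentially. Unbroken TS of the original model therefore excludes neither the BE nor the exponential growth of the mean number of periodic solutions, contrary to the interpretation in Refs.~\cite{Source,OD}.

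The unbroken phase of the frame model also occurs. On the round sphere $S^D$, take $F=0$ and let the $e_a$ be the gradients of the ambient coordinates. Their brackets generate the rotations, which are transitive on $Y$, so (N) holds. The flow is conformal, so $\sigma^{\omega_k}=(\det A)^{k/D}$ and $h=0$.

Finally, the noise average in the implication from TS breaking to the BE cannot be dropped in general. Take the suspension manifold of a hyperbolic automorphism of the two-torus with eigenvalues $e^{\pm\kappa}$, familiar from dynamo theory \cite{AZRS}. It has a global basis of vector fields with
\[
[e_3,e_1]=\kappa e_1,\qquad [e_3,e_2]=-\kappa e_2,\qquad [e_1,e_2]=0 .
\]
Use these as noise fields, with $F=0$. The noise is elliptic, although (N) is not satisfied. For the dual basis $\vartheta^a$,
\[
\hat{\mathcal L}_{e_3}\vartheta^1=-\kappa\vartheta^1,\quad \hat{\mathcal L}_{e_1}\vartheta^1=\kappa\vartheta^3,\quad \hat{\mathcal L}_{e_1}\vartheta^3=\hat{\mathcal L}_{e_2}\vartheta^1=0 .
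\]
Hence $\hat H\vartheta^1=-\Theta\kappa^2\vartheta^1$, and TS is broken. In the basis $e_a$, the matrix $D\varphi_t$ is independent of $x$. Its entries are built from $\exp(\pm\kappa(2\Theta)^{1/2}\int_0^t\xi^3)$ and the integrals of these exponentials against $\xi^1$ and $\xi^2$. All of them are almost surely at most $e^{o(t)}$. For a typical noise configuration, no two trajectories separate at an exponential rate.

\section{Conclusion}
\label{Conclusion}

For nondegenerate SDEs on closed manifolds, one number governs the ground state of the frame model, the mean number of distinguishable trajectories, and the mean number of periodic solutions. This makes the proposal of Ref.~\cite{Source} an equivalence with equal rates on both sides. The implication from TS breaking to the BE holds already in the original phase space. The converse requires the frame, because the cancellations between opposite orientations always lower a positive rate under (N).

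The result concerns noise averages at a fixed positive temperature. As the last example shows, such averages can be carried by rare noise configurations, so $h>0$ should not be read as the positivity of a Lyapunov exponent. The deterministic limit and stochastic partial differential equations are not covered here.

\end{document}
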